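\documentclass[11pt]{amsart}
\usepackage{fullpage,amssymb}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb F}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\calA}{\mathcal A}
\newcommand{\calC}{\mathcal C}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\PP}{\mathfrak P}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Cl}{Cl}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Lang--Trotter bounds from the $2$-adic representation}
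\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11G05; Secondary 11N05, 11R45}

\begin{abstract}
We give a short proof of Zywina's upper bounds for the number of primes $p\le x$ at which a non-CM elliptic curve over $\QQ$ has a prescribed Frobenius trace or Frobenius field. The proof uses only the $2$-adic representation of the curve and needs no auxiliary prime. For Frobenius fields it also lowers the exponent under GRH from $4/5$ to $3/4$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Lang--Trotter conjectures}

Throughout, $E/\QQ$ is an elliptic curve of conductor $N_E$ without complex multiplication. For a prime $p\nmid N_E$, put $a_p(E):=p+1-|E(\FF_p)|$ and let $\pi_p$ be a root of $X^2-a_p(E)X+p$. The Frobenius field $\QQ(\pi_p)$ is imaginary quadratic by Hasse's bound. Given an integer $a$ and an imaginary quadratic field $k$, set
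\begin{align*}
P_{E,a}(x)&:=\#\{p\le x: p\nmid N_E,\ a_p(E)=a\},\\
P_{E,k}(x)&:=\#\{p\le x: p\nmid N_E,\ \QQ(\pi_p)\cong k\}.
\end{align*}

\begin{conjecture}[Lang--Trotter \cite{LT}]
After division by $x^{1/2}/\log x$, both functions tend to finite limits as $x\to\infty$, and the second limit is positive.
\end{conjecture}

\subsection{Upper bounds}

Our purpose is to give a simpler proof of the two main theorems of Zywina \cite{Zyw}. By GRH we mean the Riemann hypothesis for Dedekind zeta functions.

\begin{theorem}[Zywina]\label{T:a}
Under GRH, for every integer $a$,
\[
P_{E,a}(x)\ll_E \frac{x^{4/5}}{(\log x)^{3/5}},\qquad\text{and moreover}\qquad P_{E,0}(x)\ll_E\frac{x^{3/4}}{(\log x)^{1/2}}.
\]
\end{theorem}

The second theorem comes out in a stronger form.

\begin{theorem}\label{T:k}
Let $k$ be an imaginary quadratic field of class number $h_k$.
\begin{enumerate}
\item[(i)] Under GRH,
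\[
P_{E,k}(x)\ll_E \frac{x^{3/4}}{(h_k\log x)^{1/2}}+x^{1/2}.
\]
\item[(ii)] Unconditionally, for all $x$ that are large enough in terms of $E$ and $k$,
\[
P_{E,k}(x)\ll_E \frac{1}{h_k}\cdot\frac{x(\log\log x)^2}{(\log x)^2}.
\]
\end{enumerate}
\end{theorem}

With $Y=x^{1/2}/(h_k\log x)$, the bound in (i) is $x^{1/2}(Y^{1/2}+1)$. It therefore implies the bound of \cite[Theorem~1.3(i)]{Zyw}, which is $x^{1/2}(Y^{3/5}+(\log x)^3)$. Part (ii) is \cite[Theorem~1.3(ii)]{Zyw} with an extra factor $1/h_k$.

Write $D_E(x)$ for the number of distinct fields among the $\QQ(\pi_p)$ with $p\le x$.

\begin{corollary}\label{C:D}
Under GRH, $D_E(x)\gg_E x^{1/3}/(\log x)^{4/3}$ for all large $x$.
\end{corollary}

The corresponding exponent in \cite{Zyw} is $2/7$.

\subsection{Some earlier results}

Serre \cite{Ser81} applied the effective Chebotarev theorem in a fixed $\ell$-adic tower. Under GRH he bounded $P_{E,a}(x)$ with exponent $7/8$, and with exponent $3/4$ when $a=0$. Murty, Murty and Saradha \cite{MMS} reached $x^{4/5}/(\log x)^{1/5}$ by working modulo a large prime $\ell$ and passing to a Borel subgroup. Zywina improved the power of the logarithm by running their argument with a smooth weight.

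For $P_{E,k}(x)$, the exponent $4/5$ under GRH is due to Cojocaru and David \cite{CD}. Zywina's refinement of their bound is listed as the best known in the recent paper \cite{Wan}. Unconditionally, Thorner and Zaman \cite{TZ18} have proved $P_{E,k}(x)\ll_{E,k}x\log\log x/(\log x)^2$. This is sharper in $x$ than Theorem~\ref{T:k}(ii), but it rests on a log-free zero density estimate, while we use only the classical zero-free region.

\subsection{Overview}

A Borel subgroup of $\GL_2(\FF_\ell)$ has two useful properties: its index is about the size of the modulus, and the trace factors through an abelian quotient. Its defect is that its conjugates cover only about half of $\GL_2(\FF_\ell)$. The proof in \cite{MMS,Zyw} must therefore find a prime $\ell$ of the right size that splits in many of the fields $\QQ(\pi_p)$. This takes a separate analytic argument \cite[Lemma~4.4]{MMS}, together with Serre's theorem on the surjectivity of the mod $\ell$ representations for all large $\ell$.

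The defect disappears when the modulus is a square $q^2$. If $J$ is a companion matrix, the unit group of the ring
\[
\ZZ+\ZZ J+q\Mat_2(\ZZ/q^2\ZZ)
\]
has the same two properties, whatever the eigenvalues of $J$ may be. For a prime power $q$, the whole of $\GL_2(\ZZ/q^2\ZZ)$ is covered by $3q^2$ conjugates of such groups. We can thus take $q$ to be a power of $2$. No prime has to be found, and the surjectivity theorem is replaced by the older and easier fact that the $2$-adic image is open. For Frobenius fields, the relevant Frobenius elements can be covered by small \emph{subgroups}, and this gives the exponent $3/4$.

In \S\ref{S:cheb} we state a Chebotarev bound for such coverings. Its analytic part, which involves only Hecke $L$-functions, is proved in \S\ref{S:analytic}. The matrix lemmas are in \S\ref{S:galois}. Theorem~\ref{T:a}, Theorem~\ref{T:k} and Corollary~\ref{C:D} are deduced in \S\S\ref{S:a}--\ref{S:D}.

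Several ingredients are borrowed. The use of a single $\ell$-adic tower is Serre's \cite{Ser81}. Passing to abelian subquotients and applying Cauchy--Schwarz to their characters is from \cite{MMS}; see \cite{Bel} for a systematic treatment. The descent to fixed fields in \S\ref{S:cheb} is a form of Deuring's classical reduction, and the saving of a logarithm by smoothing is from \cite{Zyw}. Pairing the representation of $E$ with class field theory for $k$ goes back to \cite{LT} and is used in \cite{CD,Zyw}. The unit groups above are familiar from the representation theory of $\GL_2$ over finite local rings \cite{Sta}. Our contribution is the use of the coverings in \S\ref{S:a} and \S\ref{S:k}.

\subsection*{Notation}

We always take $x\ge2$. Implied constants depend only on their subscripts. For a number field $K$, we write $\Gal_K$ for its absolute Galois group, $d_K$ for the absolute value of its discriminant, and $N(\p)$ for the norm of an ideal $\p$. The commutator subgroup of a group $H$ is $H'$. For matrices, $[X,Y]:=XY-YX$.

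\section{Chebotarev bounds}\label{S:cheb}

Let $F$ be $\QQ$ or a quadratic field. Let $L/F$ be a finite Galois extension with group $G$, unramified at all primes that do not divide the positive integer $\Delta$. Put
\[
M:=2d_F\Delta|G|.
\]
Let $H$ be a subgroup of $G$ and let $r\ge1$. We call $C\subseteq H$ an \emph{$r$-block} of $H$ if it is the inverse image of at most $r$ elements under a homomorphism from $H$ to an abelian group. For instance, a subgroup of $H$ containing $H'$ is a $1$-block.

\begin{theorem}\label{T:cover}
For $1\le i\le m$, let $C_i$ be an $r$-block of a subgroup $H_i$ of $G$. Suppose that $|C_i|\le\delta|G|$ for all $i$, where $\delta\ge1/|G|$. Let $\Pi(x)$ be the number of primes $\p\nmid\Delta$ of $F$ with $N(\p)\le x$ whose Frobenius class is contained in $C_1\cup\dots\cup C_m$.
\begin{enumerate}
\item[(i)] Under GRH, $\Pi(x)\ll m\,(\delta x+r^{1/2}x^{1/2}\log M)/\log x$.
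\item[(ii)] If $\log x\ge c\,[G:H_i]\log^2M$ for all $i$, then $\Pi(x)\ll m\delta x/\log x$. Here $c$ is a large absolute constant.
\end{enumerate}
\end{theorem}

We deduce this from the following estimate for one abelian extension, which is proved in \S\ref{S:analytic}.

\begin{lemma}\label{L:abelian}
Let $C$ be an $r$-block of $H$. Let $\theta_C(x)$ be the sum of $\log N(\q)$ over the primes $\q\nmid\Delta$ of $L^H$ with $N(\q)\le x$ whose Frobenius class in $H$ lies in $C$.
\begin{enumerate}
\item[(i)] Under GRH, $\theta_C(x)\ll \frac{|C|}{|H|}x+r^{1/2}[G:H]\,x^{1/2}\log M$.
\item[(ii)] If $\log x\ge c\,[G:H]\log^2M$, then $\theta_C(x)\ll\frac{|C|}{|H|}x$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{T:cover}]
Let $\p$ be counted by $\Pi(x)$, and let $\sigma\in G$ be the Frobenius element of a prime $\PP\mid\p$ of $L$. If $\tau\in G$ satisfies $\tau\sigma\tau^{-1}\in C_i$, then the prime of $L^{H_i}$ below $\tau\PP$ has norm $N(\p)$ and is counted by $\theta_{C_i}(x)$. The elements of $G$ that lead to the same prime of $L^{H_i}$ form the set $H_i\tau\langle\sigma\rangle=H_i\tau$, which has $|H_i|$ elements. Each of the $|G|$ elements $\tau$ occurs for some $i$, so
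\[
\sum_{\p}\log N(\p)\le\sum_{i=1}^m\frac{\theta_{C_i}(x)}{[G:H_i]}.
\]
Now apply Lemma~\ref{L:abelian}, and note that $\log N(\p)\ge\frac12\log x$ for all but $O(x^{1/2}/\log x)$ primes $\p$. These exceptions are acceptable in (i), and also in (ii), where $x^{1/2}\ge M\ge1/\delta$.
\end{proof}

\section{Galois representations}\label{S:galois}

\subsection{Elliptic curves}

Let $\rho\colon\Gal_\QQ\to\GL_2(\ZZ_2)$ describe the action on the $2$-adic Tate module of $E$. It is unramified at every $p\nmid2N_E$, and it sends a Frobenius element at such a prime to a matrix of trace $a_p(E)$ and determinant $p$.

\begin{theorem}[{Serre \cite[Ch.~IV, \S2.2]{Ser68}}]\label{T:open}
The image of $\rho$ is open in $\GL_2(\ZZ_2)$.
\end{theorem}

\subsection{Matrices modulo a square}

By a \emph{companion matrix} we mean a $2\times2$ matrix with bottom row $(1,0)$. Let $T:=\left\{\sm1001,\sm0110,\sm1011\right\}$.

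\begin{lemma}\label{L:companion}
For every $g\in\Mat_2(\ZZ_2)$ there is a $\gamma\in T$ such that $\gamma g\gamma^{-1}=s+tJ$, where $s,t\in\ZZ_2$ and $J\in\Mat_2(\ZZ_2)$ is a companion matrix.
\end{lemma}

\begin{proof}
The lower left entries of the three conjugates are $g_{21}$, $g_{12}$ and $g_{11}-g_{22}+g_{21}-g_{12}$. Choose $\gamma$ so that this entry $t$ has the least valuation. Then $g$ is scalar modulo $t$, and hence so is $\gamma g\gamma^{-1}$. Take $s$ to be its lower right entry.
\end{proof}

From now on $q\ge2$ is a power of $2$ and $\calA:=\Mat_2(\ZZ/q^2\ZZ)$. For a companion matrix $J\in\calA$, define
\[
\Lambda_J:=\ZZ+\ZZ J+q\calA\qquad\text{and}\qquad I_J:=\{q[J,X]:X\in\calA\}.
\]
The set $\Lambda_J$ is a ring by the Cayley--Hamilton theorem, and it depends only on $J$ modulo $q$. The trace vanishes on $I_J$.

\begin{lemma}\label{L:ring}
The set $I_J$ is a two-sided ideal of $\Lambda_J$, and $\Lambda_J/I_J$ is commutative. We have $|\Lambda_J|=q^6$, $|I_J|=q^2$ and $[\calA^\times:\Lambda_J^\times]\le16q^2$.
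\end{lemma}

\begin{proof}
We have $J[J,X]=[J,JX]$ and $[J,X]J=[J,XJ]$, while $q\calA$ annihilates $I_J$ on both sides. So $I_J$ is an ideal. The quotient is commutative because
\[
[s_1+t_1J+qX_1,\ s_2+t_2J+qX_2]=q[J,\ t_1X_2-t_2X_1].
\]
The vectors $e=\binom10$ and $Je$ form a basis. Hence the centralizer of $J$ in $\Mat_2(\ZZ/q\ZZ)$ is $\ZZ+\ZZ J$, and it has $q^2$ elements. This gives $|\Lambda_J|=q^2\cdot q^4$ and $|I_J|=q^4/q^2$. Finally, $\Lambda_J^\times$ contains $1+2\Lambda_J$, which has at least $q^6/16$ elements.
\end{proof}

\subsection{Mixed representations}\label{SS:mixed}

This subsection is needed only for Theorem~\ref{T:k}. Let $\OO$ be the ring of integers of the imaginary quadratic field $k$, and put $R:=\OO/q^2\OO$. A bar denotes the conjugation of $k$. For $z$ in $R$ or in $\OO\otimes\ZZ_2$, let
\[
J_z:=\begin{pmatrix}z+\bar z&-z\bar z\\1&0\end{pmatrix}.
\]

Let $\Cl$ be the ray class group of $k$ modulo $q^2$. Principal ideals define a homomorphism $R^\times\to\Cl$, $u\mapsto[u]$. Its kernel is the image of $\OO^\times$ and its cokernel is the class group, so $|\Cl|\asymp h_kq^4$. Class field theory provides a surjection $\Gal_k\to\Cl$, unramified outside $2$, that sends a Frobenius element at $\p\nmid2$ to the class of $\p$. Pairing it with $\rho$ modulo $q^2$, we obtain a homomorphism
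\[
\Psi\colon\Gal_k\to\calA^\times\times\Cl.
\]

\begin{lemma}\label{L:mixed}
\leavevmode
\begin{enumerate}
\item[(i)] We have $|\Psi(\Gal_k)|\gg_E h_kq^{10}$.
\item[(ii)] Suppose that $p\nmid2N_E$ and $\QQ(\pi_p)\cong k$. Then $k$ has a prime $\p$ of norm $p$ such that every Frobenius element $\sigma\in\Gal_k$ at $\p$ satisfies
\[
\Psi(\sigma)=\big(\gamma^{-1}(s+tJ_y)\gamma,\ [s+ty]\big)
\]
for some $\gamma\in T$, $s,t\in\ZZ/q^2\ZZ$ and $y\in R$ with $s+ty\in R^\times$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The group $\rho(\Gal_k)$ contains the square of every element of $\rho(\Gal_\QQ)$. By Theorem~\ref{T:open}, it therefore contains an open subgroup $\Gamma$ of $\GL_2(\ZZ_2)$ that does not depend on $k$. Taking commutators with a diagonal matrix shows that $\Gamma'$ contains all upper and lower unitriangular matrices close enough to $1$. These generate an open subgroup of $\SL_2(\ZZ_2)$. So the commutator subgroup of $\Psi(\Gal_k)$ has order $\gg_E q^6$. Its index is at least $|\Cl|$, since $\Psi(\Gal_k)$ maps onto $\Cl$.

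(ii) View $\pi_p$ as an element of $\OO$ and take $\p=\pi_p\OO$. This ideal has norm $p$, so $\sigma$ is also a Frobenius element at $p$, and its image in $\Cl$ is $[\pi_p]$. Write $\rho(\sigma)=\gamma^{-1}(s+tJ)\gamma$ as in Lemma~\ref{L:companion}. We have $t\ne0$ because $a_p(E)^2\ne4p$. The element $y:=(\pi_p-s)/t$ of $k\otimes\QQ_2$ has trace $\tr J$ and norm $\det J$. It is thus integral, so $y\in\OO\otimes\ZZ_2$ and $J=J_y$. Now reduce modulo $q^2$.
\end{proof}

\section{Proof of Theorem~\ref{T:a}}\label{S:a}

Take $F=\QQ$, $L=\QQ(E[q^2])$ and $\Delta=2N_E$. Then $G\subseteq\calA^\times$ is the image of $\rho$ modulo $q^2$, and $|G|\gg_E q^8$ by Theorem~\ref{T:open}.

Let $\gamma$ run over $T$, and let $J\in\calA$ run over $q^2$ companion matrices that are distinct modulo $q$. For each of these $3q^2$ pairs, put
\[
H:=\{g\in G:\gamma g\gamma^{-1}\in\Lambda_J\}\qquad\text{and}\qquad C:=\{g\in H:\tr g\equiv a\bmod q^2\}.
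\]
By Lemma~\ref{L:companion}, the sets $C$ cover all elements of $G$ of trace $a$. So $P_{E,a}(x)\le\Pi(x)+1$ in the notation of Theorem~\ref{T:cover}, where the $1$ allows for $p=2$.

By Lemma~\ref{L:ring}, conjugation by $\gamma$ gives a trace-preserving homomorphism from $H$ to the abelian group $(\Lambda_J/I_J)^\times$, with kernel of order at most $q^2$. The ring $\Lambda_J/I_J$ has $q^4$ elements. The trace is additive on it and takes at least $q^2/2$ values, since $\tr1=2$. Hence at most $2q^2$ of its elements have trace $a$. It follows that $C$ is an $r$-block of $H$ with $r=2q^2$, and that $|C|\le2q^4$.

When $a=0$ we may take $r=8$. Indeed, a scalar $s\in I_J$ satisfies $2s=0$, so the image $S$ of $(\ZZ/q^2\ZZ)^\times$ in $(\Lambda_J/I_J)^\times$ has order at least $q^2/4$. The units of trace $0$ are stable under $S$, and thus form at most $8$ cosets. We then use the homomorphism $H\to(\Lambda_J/I_J)^\times/S$.

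Apply Theorem~\ref{T:cover}(i) with $m=3q^2$ and $\delta=2q^4/|G|\ll_E q^{-4}$. If $q\ll x$, then $\log M\ll_E\log x$, and we get
\[
P_{E,a}(x)\ll_E\frac{x}{q^2\log x}+q^2r^{1/2}x^{1/2}.
\]
For $r=2q^2$, choose the power of two $q$ so that $q^5\asymp x^{1/2}/\log x$. Both terms are then $\ll x^{4/5}/(\log x)^{3/5}$. For $a=0$ and $r=8$, choose $q^4\asymp x^{1/2}/\log x$. Both terms are then $\ll x^{3/4}/(\log x)^{1/2}$. \qed

\section{Proof of Theorem~\ref{T:k}}\label{S:k}

We use the notation of \S\ref{SS:mixed}. For $z\in R$, let $v_z:=\binom z1\in R^2$ and define
\[
\calC_z:=\{(g,u)\in\Lambda_{J_z}^\times\times R^\times:\ \det g=u\bar u\ \text{ and }\ gv_z=uv_z+w\bar v_z\text{ for some }w\in qR\}.
\]
The last condition says that $v_z$ is an approximate eigenvector of $g$ with eigenvalue $u$.

\begin{lemma}\label{L:eigen}
\leavevmode
\begin{enumerate}
\item[(i)] The set $\calC_z$ is a group of order at most $q^6$.
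\item[(ii)] It contains $(s+tJ_y,\,s+ty)$ whenever $s,t\in\ZZ/q^2\ZZ$, $y\in z+qR$ and $s+ty\in R^\times$.
\item[(iii)] It contains the commutator subgroup of $\Lambda_{J_z}^\times\times R^\times$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $v=v_z$.

(i) Suppose that $g_iv=u_iv+w_i\bar v$ with $w_i\in qR$ for $i=1,2$. Conjugating gives $g_1\bar v\equiv\bar u_1\bar v\pmod q$, so
\[
g_1g_2v=u_1u_2v+(u_2w_1+\bar u_1w_2)\bar v.
\]
Thus the finite set $\calC_z$ contains $1$ and is closed under products, so it is a group.

An element $(g,u)$ of $\calC_z$ satisfies
\[
u=g_{21}z+g_{22}-w,\qquad g_{11}z+g_{12}=uz+w\bar z,\qquad g_{11}g_{22}-g_{12}g_{21}=u\bar u.
\]
There are $q^6$ choices for $(g_{21},g_{22},w)$. The first equation then determines $u$. The other two determine $g_{11}$ and $g_{12}$, since they form a linear system whose determinant $-(u+w)$ is a unit.

(ii) For every $y\in R$, we have the factorization
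\begin{equation}\label{E:rank}
J_y-y=\begin{pmatrix}\bar y\\1\end{pmatrix}\begin{pmatrix}1&-y\end{pmatrix}.
\end{equation}
If $y\in z+qR$, this gives $(J_y-y)v=(z-y)\bar v_y=(z-y)\bar v$, so we may take $w=t(z-y)$. Also $J_y\equiv J_z\pmod q$, and $\det(s+tJ_y)$ is the norm of $s+ty$.

(iii) By Lemma~\ref{L:ring}, a commutator has the form $(1+B,1)$ with $B=q[J_z,X]$. We have $\det(1+B)=1+\tr B=1$. By \eqref{E:rank}, $J_zv=zv$ and $Bv=q(J_z-z)Xv\in qR\bar v$.
\end{proof}

Take $F=k$ and $\Delta=2N_E$. Let $L$ be the fixed field of $\ker\Psi$, so that $G=\Psi(\Gal_k)$. Let $\gamma$ run over $T$, and let $z$ run over representatives of $R/qR$. For each of these $3q^2$ pairs, put
\begin{align*}
H&:=G\cap\big(\gamma^{-1}\Lambda_{J_z}^\times\gamma\times\Cl\big),\\
C&:=G\cap\{(\gamma^{-1}g\gamma,[u]):(g,u)\in\calC_z\}.
\end{align*}
By parts (i) and (iii) of Lemma~\ref{L:eigen}, $C$ is a subgroup of $H$ of order at most $q^6$ that contains $H'$. In particular, it is a $1$-block. Lemmas~\ref{L:mixed}(ii) and~\ref{L:eigen}(ii) show that $P_{E,k}(x)\le\Pi(x)+1$ for this family of blocks. By Lemmas~\ref{L:mixed}(i) and~\ref{L:ring}, Theorem~\ref{T:cover} applies with
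\begin{equation}\label{E:data}
m=3q^2,\quad r=1,\quad\delta=\frac{q^6}{|G|}\ll_E\frac1{h_kq^4},\quad[G:H]\le16q^2,\quad\log M\ll_E\log(d_kq).
\end{equation}
The last estimate holds because $|G|\ll h_kq^{12}$ and $h_k\ll d_k$.

\subsection{Conditional bounds}

If $\QQ(\pi_p)\cong k$, then $d_k$ divides $4p-a_p(E)^2$. So we may suppose that $d_k\le4x$. Let $q\ge2$ be the least power of $2$ with $q^4\ge x^{1/2}/(h_k\log x)$. Then $\log M\ll_E\log x$, and Theorem~\ref{T:cover}(i) gives
\[
P_{E,k}(x)\ll_E\frac{x}{h_kq^2\log x}+q^2x^{1/2}\ll\frac{x^{3/4}}{(h_k\log x)^{1/2}}+x^{1/2}.
\]

\subsection{Unconditional bounds}

Let $q$ be the largest power of $2$ with $q^2\le\varepsilon\log x/(\log\log x)^2$, where $0<\varepsilon\le1$. For large $x$ we have $q\ge2$ and $d_k\le\log x$, so $\log M\ll_E\log\log x$. By \eqref{E:data}, the hypothesis of Theorem~\ref{T:cover}(ii) holds once $\varepsilon$ is small enough in terms of $E$. Therefore
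\[
P_{E,k}(x)\ll_E\frac{x}{h_kq^2\log x}\ll_E\frac{x(\log\log x)^2}{h_k(\log x)^2},
\]
which proves Theorem~\ref{T:k}. \qed

\section{Proof of Corollary~\ref{C:D}}\label{S:D}

Put $D=D_E(x)$. The $D$ fields that occur have distinct values of $d_k$, all at most $4x$. Under GRH we have $h_k\gg d_k^{1/2}/\log d_k$ by \cite{Lit}. The sum of $(h_k\log x)^{-1/2}$ over these fields is therefore $\ll\sum_{j\le D}j^{-1/4}\ll D^{3/4}$. Summing Theorem~\ref{T:k}(i) over them gives, for large $x$,
\[
\frac{x}{\log x}\ll_E D^{3/4}x^{3/4}+Dx^{1/2}.
\]
Whichever term on the right is larger, we obtain $D\gg_E x^{1/3}/(\log x)^{4/3}$. \qed

\section{Proof of Lemma~\ref{L:abelian}}\label{S:analytic}

Put $K=L^H$ and $n=[K:\QQ]$, so that $n\le2[G:H]\le M$. The block $C$ is the inverse image of a subset $C_0$ of an abelian quotient $A$ of $H$, with $|C_0|\le r$. By class field theory, each character $\chi$ of $A$ corresponds to a primitive Hecke character of $K$. Let $\mathfrak f_\chi$ be its conductor, and put $Q:=\max_\chi d_KN(\mathfrak f_\chi)$.

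We first check that $Q\le M^{3n}$. Let $\q\mid\Delta$ be a prime of $K$, with ramification index $e$ over $F$. Its exponent in the different of $K/F$ is at most $e-1+v_\q(e)$ \cite[III.2.6]{Neu}, and $e$ divides $|G|$. So the different divides $\Delta|G|$, and $d_K\le M^n$. By Hensel's lemma, a unit of $K_\q$ that is congruent to $1$ modulo $\Delta|G|^2$ is a $|G|$-th power. So $\mathfrak f_\chi$ divides $\Delta|G|^2$, and $N(\mathfrak f_\chi)\le M^{2n}$.

We use three classical facts about the Hecke $L$-functions $L(s,\chi)$. By a \emph{zero} we mean a zero $\varrho=\beta+i\tau$ with $\beta\ge-1/2$, counted with multiplicity.
\begin{enumerate}
\item[(a)] The only pole of $L(s,\chi)$ is a simple one at $s=1$ when $\chi=1$. Its zeros satisfy $0<\beta<1$, except for at most $n$ at the origin. The product $\prod_\chi L(s,\chi)$ is a Dedekind zeta function.
\item[(b)] For real $t$, both $|(L'/L)(-\frac12+it,\chi)|$ and the number of zeros of $L(s,\chi)$ with $|\tau-t|\le1$ are $\ll\log Q+n\log(|t|+3)$; see \cite[Lemmas~5.4 and~5.6]{LO}.
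\item[(c)] For an absolute constant $c_0>0$, the product $\prod_\chi L(s,\chi)$ has at most one zero with $\beta>1-c_0/\log\big(Qn^n(|\tau|+3)^n\big)$; see \cite[Theorem~1.9]{Wei} or \cite[\S3]{TZ19}.
\end{enumerate}
Fact (c) is needed only for part (ii). From (b) we get, for each $\chi$,
\begin{equation}\label{E:zeros}
\sum_\varrho e^{-|\tau|/2}\ll n\log M.
\end{equation}

Our weight is $f(t):=e^{-t/x}-e^{-t}$. It is positive for $t>0$, and at least $e^{-1}-e^{-2}$ for $2\le t\le x$. Its Mellin transform is
\[
\widehat f(s)=\Gamma(s)(x^s-1)=\Gamma(s+1)\int_1^xt^{s-1}\,dt,
\]
which is holomorphic for $\operatorname{Re}s>-1$. By Stirling's formula, every zero satisfies
\begin{equation}\label{E:mellin}
\widehat f(\varrho)\ll e^{-|\tau|}x^{\max(\beta,1/2)}.
\end{equation}
Mellin inversion gives
\[
\Theta_\chi:=\sum_{\q}\sum_{j\ge1}\chi(\q)^jf(N(\q)^j)\log N(\q)=-\frac1{2\pi i}\int_{(2)}\frac{L'}{L}(s,\chi)\widehat f(s)\,ds.
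\]
Moving the line of integration to $\operatorname{Re}s=-1/2$ and using (b), we find that
\begin{equation}\label{E:explicit}
\Theta_\chi=\mathbf 1_{\chi=1}\cdot(x-1)-\sum_\varrho\widehat f(\varrho)+O(n\log M).
\end{equation}

Write the indicator function of $C_0$ as $\sum_\chi b_\chi\chi$. Then
\begin{equation}\label{E:fourier}
|b_\chi|\le\frac{|C_0|}{|A|}=\frac{|C|}{|H|}\qquad\text{and}\qquad\sum_\chi|b_\chi|\le\Big(|A|\sum_\chi|b_\chi|^2\Big)^{1/2}=|C_0|^{1/2}\le r^{1/2}.
\end{equation}
For every prime $\q$, the sum $\sum_\chi b_\chi\chi(\q)^j$ is the mean of this indicator function over a coset of the inertia group, namely the coset of the $j$-th power of Frobenius. In particular it is nonnegative, and it equals $1$ if $j=1$ and $\q$ is counted by $\theta_C(x)$. Hence
\begin{equation}\label{E:major}
\theta_C(x)\ll\sum_\chi b_\chi\Theta_\chi.
\end{equation}

(i) Under GRH, all zeros have $\beta\le1/2$ by (a). So \eqref{E:zeros}--\eqref{E:explicit} give $\Theta_\chi=\mathbf 1_{\chi=1}\cdot x+O(nx^{1/2}\log M)$. Insert this in \eqref{E:major} and use \eqref{E:fourier}.

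(ii) By (c), with at most one exception among all $\chi$, the zeros with $|\tau|\le M$ satisfy $1-\beta\gg1/(n\log M)$. If $c$ is large enough, then $x\ge M^6$ and these zeros have $x^{\max(\beta,1/2)}\le xM^{-3}$. The zeros with $|\tau|>M$ have $e^{-|\tau|/2}\ll M^{-3}$. So \eqref{E:mellin} gives $\widehat f(\varrho)\ll xM^{-3}e^{-|\tau|/2}$ for every zero but the exceptional one, which contributes $O(x)$. There are at most $M$ characters, so \eqref{E:zeros} and \eqref{E:explicit} yield
\[
\sum_\chi|\Theta_\chi|\ll x+M\cdot xM^{-3}\cdot n\log M\ll x.
\]
The result follows from \eqref{E:major} and the first bound in \eqref{E:fourier}. \qed

\begin{thebibliography}{MMS88}

\bibitem[Bel16]{Bel} J.~Bella\"iche, \emph{Th\'eor\`eme de Chebotarev et complexit\'e de Littlewood}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{49} (2016), 579--632.

\bibitem[CD08]{CD} A.~C. Cojocaru and C.~David, \emph{Frobenius fields for elliptic curves}, Amer. J. Math. \textbf{130} (2008), 1535--1560.

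\bibitem[LO77]{LO} J.~C. Lagarias and A.~M. Odlyzko, \emph{Effective versions of the Chebotarev density theorem}, Algebraic number fields (Durham, 1975), Academic Press, London, 1977, 409--464.

\bibitem[LT76]{LT} S.~Lang and H.~Trotter, \emph{Frobenius distributions in $\GL_2$-extensions}, Lecture Notes in Math. 504, Springer, Berlin, 1976.

\bibitem[Lit28]{Lit} J.~E. Littlewood, \emph{On the class-number of the corpus $P(\sqrt{-k})$}, Proc. London Math. Soc. (2) \textbf{27} (1928), 358--372.

\bibitem[MMS88]{MMS} M.~R. Murty, V.~K. Murty and N.~Saradha, \emph{Modular forms and the Chebotarev density theorem}, Amer. J. Math. \textbf{110} (1988), 253--281.

\bibitem[Neu99]{Neu} J.~Neukirch, \emph{Algebraic number theory}, Grundlehren Math. Wiss. 322, Springer, Berlin, 1999.

\bibitem[Ser68]{Ser68} J.-P. Serre, \emph{Abelian $\ell$-adic representations and elliptic curves}, Benjamin, New York, 1968.

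\bibitem[Ser81]{Ser81} J.-P. Serre, \emph{Quelques applications du th\'eor\`eme de densit\'e de Chebotarev}, Publ. Math. IH\'ES \textbf{54} (1981), 323--401.

\bibitem[Sta17]{Sta} A.~Stasinski, \emph{Representations of $\GL_N$ over finite local principal ideal rings: an overview}, arXiv:1704.03661.

\bibitem[TZ18]{TZ18} J.~Thorner and A.~Zaman, \emph{A Chebotarev variant of the Brun--Titchmarsh theorem and bounds for the Lang--Trotter conjectures}, Int. Math. Res. Not. (2018), 4991--5027.

\bibitem[TZ19]{TZ19} J.~Thorner and A.~Zaman, \emph{A unified and improved Chebotarev density theorem}, Algebra Number Theory \textbf{13} (2019), 1039--1068.

\bibitem[Wan26]{Wan} T.~Wang, \emph{Prescribed complex multiplication in reductions of elliptic curves}, arXiv:2608.17639.

\bibitem[Wei83]{Wei} A.~Weiss, \emph{The least prime ideal}, J. Reine Angew. Math. \textbf{338} (1983), 56--94.

\bibitem[Zyw15]{Zyw} D.~Zywina, \emph{Bounds for the Lang--Trotter conjectures}, Contemp. Math. 655, Amer. Math. Soc., Providence, RI, 2015, 235--256; arXiv:1508.07682.

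\end{thebibliography}

\end{document}
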